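\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, fullpage}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\WW{\mathbb{W}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\T{\mathcal{T}}
\def\zz{\mathbf{z}}
\def\wind{\mathsf{wind}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

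\title{Consecutive coordinate polytopes,\\ moving sums, and Shepp's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under an exponential weight, the volume of a consecutive coordinate polytope is the
probability that the moving sums of a random sequence all stay below a threshold. For long
windows this becomes the probability that the Slepian process $W(t+1)-W(t)$, where $W$ is a
Brownian motion, stays below a level $h$ for a long time. Finding its rate of exponential decay,
Shepp's constant $\Lambda(h)$, is a problem that goes back to 1971.

We determine $\Lambda(h)$ for every real $h$. For instance, $\Lambda(0)=1.59722\ldots$ is a
zero of the series $\sum_{j\ge0}\zeta(\frac32-j)x^j/j!$. We also find the constant in front of the
exponential and the whole spectrum of the underlying transfer operator.

Finally, we show that $\Lambda$ governs the moving sums of any distribution with finite
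variance. This gives asymptotic formulas for weighted volumes of consecutive coordinate
polytopes with long intervals, and for their cyclic orders counted by winding number.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{From a question of Stanley to a question of Shepp}
Let $\mathcal{C}_{d,k}$ be the set of points of $\RR^d_{\ge0}$ in which any $k$ consecutive
coordinates add up to at most $1$. Stanley asked for the volume of this polytope
\cite[Exercise 4.56]{Stanley}. More generally, a collection $S$ of intervals covering $[d]$
defines the \emph{consecutive coordinate polytope}
\[
\B_S=\big\{\zz\in\RR^d_{\ge0} \;\big|\; z_i+\cdots+z_{i'}\le1 \text{ for all } [i,i']\in S\big\}.
\]
Ayyer, Josuat-Verg\`es, and Ramassamy \cite{AJR} showed that its normalized volume counts a
family of total cyclic orders. Gonz\'alez D'Le\'on, Hanusa, Morales, and Yip \cite{GHMY}
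realized $\B_S$ as a flow polytope, named the normalized volumes of the polytopes
$\mathcal{C}_{d,k}$ the \emph{$k$-Euler numbers}, and asked for their generating function.
When $k=2$ these are the Euler numbers. They are governed by a transfer operator whose
eigenvalues are $2/((4m+1)\pi)$ for $m\in\ZZ$; see Elkies \cite{Elkies}.

This article solves the problem that appears at the other extreme, $k\to\infty$. Write
$|\zz|=z_1+\cdots+z_d$. The integral of $\theta^de^{-\theta|\zz|}$ over $\mathcal{C}_{d,k}$ is the
probability that all moving sums of length $k$ of $d$ independent exponential variables of rate
$\theta$ are at most $1$. Such probabilities are the subject of the theory of scan statistics
\cite{GNW}. After centering and scaling, the moving sums converge as $k\to\infty$ to the
\emph{Slepian process} $W(t+1)-W(t)$, where $W$ is a standard Brownian motion. We are led to
\begin{equation}\label{eq:defF}
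F_T(h)=\PP\big(W(t+1)-W(t)<h \text{ for all } 0\le t\le T\big),\qquad
\Lambda(h)=-\lim_{T\to\infty}\frac{\log F_T(h)}{T}.
\end{equation}

Slepian \cite{Slepian} computed $F_T(h)$ for $T\le1$. Shepp \cite{Shepp} expressed it for all
$T$ as a multiple integral of a determinant whose size grows with $T$, and raised the problem of
its decay rate. The limit $\Lambda(h)$ is now called \emph{Shepp's constant}. Bounds for it were
given by Li and Shao \cite{LiShao} and by Molchan \cite{Molchan}. Noonan and Zhigljavsky
\cite{NZ} developed accurate approximations, which give $\Lambda(0)\approx1.5972$. To our
knowledge, no value of $\Lambda$ has been determined exactly.

\subsection{Shepp's constant}
For $u\in\RR$ define
\begin{equation}\label{eq:defH}
H(u)=\frac1\pi\int_0^\infty\log\frac{\xi^2+2u}{\xi^2\,\big(1-e^{-u-\xi^2/2}\big)}\,d\xi .
\end{equation}
Our main result, proved in Section~\ref{sec:shepp}, is the following.

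\begin{restatable*}{theorem}{sheppthm}\label{thm:shepp}
The function $H$ is an increasing real-analytic bijection of $\RR$, and for every real $h$,
\[
\Lambda(h)=\frac{h^2}{2}-H^{-1}(h).
\]
\end{restatable*}

In terms of the polylogarithm $\Li_p(w)=\sum_{j\ge1}w^j/j^p$ and the Riemann zeta function,
\begin{align}
H(u)&=\sqrt{2u}+\frac{\Li_{3/2}(e^{-u})}{\sqrt{2\pi}} &&\text{for } u>0,\label{eq:Hpolylog}\\
H(u)&=\frac1{\sqrt{2\pi}}\sum_{j\ge0}\zeta\big(\tfrac32-j\big)\frac{(-u)^j}{j!}
&&\text{for } |u|<2\pi.\label{eq:Hzeta}
\end{align}
Solving $H(u)=0$ with \eqref{eq:Hzeta} gives $\Lambda(0)=1.59722\ldots$, in agreement with
\cite{NZ}. Taking $u=0$ gives the closed evaluation
$\Lambda\big(\zeta(\frac32)/\sqrt{2\pi}\big)=\zeta(\frac32)^2/(4\pi)$.

In Section~\ref{sec:coefficient} we show that the same function determines the constant in front
of the exponential.

\begin{restatable*}{theorem}{coefficientthm}\label{thm:coefficient}
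Let $h\in\RR$ and $u=H^{-1}(h)$. There is a $\delta>0$ such that, as $T\to\infty$,
\[
F_T(h)=C(u)\,e^{-\Lambda(h)(T+1)}\big(1+O(e^{-\delta T})\big),
\]
where
\[
C(u)=\frac1{H'(u)}\,\lim_{v\to\infty}\frac1{\sqrt{2v}}\exp\left(\int_u^vH'(x)^2\,dx\right).
\]
\end{restatable*}

\subsection{The spectrum of the transfer operator}
In Section~\ref{sec:operator} we write $F_n(h)$, for integers $n$, as a matrix coefficient of the
$n$-th power of a compact operator $e^{-h^2/2}\T_h$ on Wiener space. Theorem~\ref{thm:shepp}
concerns the largest eigenvalue of $\T_h$. In Section~\ref{sec:spectrum} we find all of its
nonzero eigenvalues.

For $w=e^{-u}\in\CC\setminus\{0\}$ and $m\in\ZZ$, put
\begin{equation}\label{eq:roots}
\lambda(w)=\frac{\Li_{3/2}(w)}{\sqrt{2\pi}},\qquad s_m(w)=\sqrt{2u+4\pi im},
\end{equation}
with principal branches. On the cut $w\in[1,\infty)$ we take limits from $\im w>0$. A different
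choice of $u$ only relabels the numbers $s_m(w)$.

\begin{restatable*}{theorem}{spectrumthm}\label{thm:spectrum}
Let $h,w\in\CC$ with $w\ne0$. Then $1/w$ is an eigenvalue of $\T_h$ if and only if there are
finite sets $I,J\subset\ZZ$ with $|I|=|J|+1$ such that
\[
h=\lambda(w)+\sum_{m\in I}s_m(w)+\sum_{m\in J}s_m(w).
\]
\end{restatable*}

The proof computes the traces of the powers of $\T_h$. They count noncolliding Brownian paths
on a circle of variable length, and on each circle their generating function is a Fourier
coefficient of an explicit infinite product.

Shepp's formula already rests on the determinant of Karlin and McGregor \cite{KM}, and transfer
operators are a standard tool for persistence problems \cite{AMZ}. The polylogarithm
$\Li_{3/2}$, the roots $s_m$, and the pairs of finite sets are familiar from the Bethe ansatz for
the totally asymmetric exclusion process on a ring, in work of Derrida and Lebowitz \cite{DL},
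Prolhac \cite{Prolhac}, and Baik and Liu \cite{BL}. Our proofs do not use results on that model.

\subsection{Cyclic orders with long chains}
Section~\ref{sec:polytopes} returns to polytopes. Theorem~\ref{thm:moving} shows that $\Lambda$
governs long moving sums of any distribution with finite variance. We then specialize to the
exponential distribution.

Let $\mathcal{Z}_d$ be the set of total cyclic orders on $\{0,1,\ldots,d\}$. Let $\A_S$ consist
of those in which $i-1,i,\ldots,i'$ occur in clockwise order for every $[i,i']\in S$. These are
the $G$-cyclic orders of the graph associated to $S$ in \cite{GHMY}. The \emph{winding number}
$\wind(\gamma)$ is the number of full turns made by the clockwise walk
$0\to1\to\cdots\to d$ in $\gamma$.

\begin{restatable*}{theorem}{polytopethm}\label{thm:polytopes}
Let $h:[0,1]\to\RR$ be continuous and let $c=\int_0^1\Lambda(h(x))\,dx$. For each $k$ let
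$S=\{[i+1,i+k_i]\mid 0\le i\le N\}$ and $d=\max_i(i+k_i)$, where
$k_i=k-h(i/N)\sqrt k+o(\sqrt k)$ uniformly in $i$ as $k\to\infty$.
\begin{enumerate}
\item[(a)] If $N/k\to\infty$, then
\[
k^d\int_{\B_S}e^{-k|\zz|}\,d\zz=e^{-(c+o(1))d/k}.
\]
\item[(b)] If $N/k^2\to\infty$ and $q=e^{-k}$, then
\[
\sum_{\gamma\in\A_S}q^{\wind(\gamma)}
=e^{-(c+o(1))d/k}\sum_{\gamma\in\mathcal{Z}_d}q^{\wind(\gamma)}.
\]
\end{enumerate}
\end{restatable*}

Under the weight in (b), the walk typically makes one turn in about $k$ steps. For Stanley's
polytopes $\mathcal{C}_{d,k}$ the constant is $c=\Lambda(0)$. The theorem concerns these weighted
counts and does not evaluate the unweighted $k$-Euler numbers. Section~\ref{sec:further} collects
this and other questions.

\section{The transfer operator}\label{sec:operator}

Throughout, $\varphi_t$ is the centered Gaussian density of variance $t$, $\varphi=\varphi_1$,
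and $\Phi$ is the distribution function of $\varphi$. Let $\WW$ be Wiener measure on the
continuous paths $\omega:[0,1]\to\RR$ with $\omega(0)=0$. Let $\Omega_+$ be the set of paths with
$\omega(1)>0$.

\begin{definition}
Set $\chi(\omega,\omega')=1$ if $\omega(t)<\omega(1)+\omega'(t)$ for all $t\in[0,1]$, and
$\chi(\omega,\omega')=0$ otherwise. For $h\in\CC$ let $g_h(\omega)=e^{h\omega(1)/2}$. The
\emph{transfer operator} $\T_h$ is the integral operator on $L^2(\Omega_+,\WW)$ with kernel
$g_h(\omega)\chi(\omega,\omega')g_h(\omega')$.
\end{definition}

Taking $t=0$ and $t=1$ shows that $\chi$ vanishes outside $\Omega_+\times\Omega_+$. The
Hilbert--Schmidt norm satisfies
\begin{equation}\label{eq:HS}
\|\T_h\|_2\le\int_0^\infty e^{x\re h}\varphi(x)\,dx .
\end{equation}
Thus $h\mapsto\T_h$ is an entire family of Hilbert--Schmidt operators, and $\|\T_h\|_2\to0$ as
$\re h\to-\infty$.

For real $h$ let $Y(t)=ht-W(t)$, and let $\omega_t(x)=Y(t+x)-Y(t)$ for $x\in[0,1]$. Then
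$(\omega_t)_{t\ge0}$ is a stationary Markov process. By the Cameron--Martin formula its marginal
law is $\WW_h=e^{-h^2/2}g_h^2\,\WW$. The event in \eqref{eq:defF} says that $\omega_t\in\Omega_+$
for all $t\le T$. Hence $F_T(h)=\langle1,Q_T1\rangle$, where $(Q_t)$ is the semigroup of the
process killed on leaving $\Omega_+$. It acts on $L^2(\Omega_+,\WW_h)$ by positive contractions.

The paths $\omega_0$ and $\omega_1$ are independent, and
$\omega_t(1)=\omega_0(1)+\omega_1(t)-\omega_0(t)$ for $t\in[0,1]$. So $Q_1$ has kernel $\chi$ with
respect to $\WW_h$. The unitary map $f\mapsto e^{-h^2/4}g_hf$ onto $L^2(\Omega_+,\WW)$ conjugates
$Q_1$ to $e^{-h^2/2}\T_h$. Therefore, for integers $n\ge0$,
\begin{equation}\label{eq:Fn}
F_n(h)=e^{-(n+1)h^2/2}\,\langle g_h,\T_h^ng_h\rangle .
\end{equation}

\begin{proposition}\label{prop:perron}
Let $h$ be real and let $r(h)$ be the spectral radius of $\T_h$.
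\begin{enumerate}
\item[(a)] The number $r(h)$ is positive and is an algebraically simple eigenvalue. Every other
eigenvalue has smaller modulus.
\item[(b)] Let $\Pi_h$ be the corresponding spectral projection and let
$a(h)=\langle g_h,\Pi_hg_h\rangle$. Then $r$ and $a$ are positive real-analytic functions on $\RR$.
\item[(c)] We have $\Lambda(h)=h^2/2-\log r(h)$, and for some $\delta>0$,
\[
F_T(h)=e^{-h^2/2}a(h)\,e^{-\Lambda(h)T}\big(1+O(e^{-\delta T})\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Given $\omega,\omega''\in\Omega_+$, let $\omega'(t)=Mt$. For large $M$ we have
$\omega(t)-\omega(1)<Mt$ and $M(1-t)+\omega''(t)>0$ on $[0,1]$. This says that
$\chi(\omega,\omega')=\chi(\omega',\omega'')=1$. Both conditions are open in $\omega'$, and
nonempty open sets have positive Wiener measure. So $\T_h^2$ has a strictly positive kernel.

By Jentzsch's theorem \cite[Sections V.5 and V.6]{Schaefer}, the spectral radius of a compact
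operator with strictly positive kernel is a positive, algebraically simple eigenvalue. It has
positive left and right eigenfunctions and exceeds the modulus of every other eigenvalue. We apply
this to $\T_h^2$. The operator $\T_h$ preserves the leading eigenline and preserves positivity, so
it acts on that line by $+r(h)$. This proves (a) and shows that $a(h)>0$.

An isolated simple eigenvalue of an analytic family of operators depends analytically on the
parameter, as does its projection \cite[Section VII.1]{Kato}. This proves (b).

For (c), write $e^{-\Lambda}=e^{-h^2/2}r(h)$, and let $\Pi$ be the leading spectral projection of
$Q_1$. By (a), $Q_n=e^{-\Lambda n}(\Pi+O(e^{-\delta n}))$ in operator norm. Each $Q_t$ commutes
with $Q_1$, so $Q_t\Pi=c(t)\Pi$ for a scalar $c(t)\in[0,1]$. The function $c$ is multiplicative,
hence monotone, and so $c(t)=e^{-\Lambda t}$. Writing $T=n+t$ with $0\le t<1$ gives
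$Q_T=e^{-\Lambda T}(\Pi+O(e^{-\delta T}))$. Finally,
$\langle1,\Pi1\rangle=e^{-h^2/2}a(h)$.
\end{proof}

\section{The spectrum of the transfer operator}\label{sec:spectrum}

\subsection{Traces and noncolliding paths on a circle}
For $n\ge1$ define
\[
t_n(h)=\int\prod_{i=1}^ne^{h\omega_i(1)}\chi(\omega_i,\omega_{i+1})\;
d\WW(\omega_1)\cdots d\WW(\omega_n),\qquad\text{where }\omega_{n+1}=\omega_1 .
\]
These are entire functions, and $t_n(h)=\tr\T_h^n$ for $n\ge2$. We evaluate them with the
reflection principle in the alcove
\[
\mathfrak{A}_L=\{x\in\RR^n\mid x_1<x_2<\cdots<x_n<x_1+L\}.
\]

\begin{lemma}[\cite{HW,Grabiner}]\label{lem:alcove}
Let $x,y\in\mathfrak{A}_L$. Let $p$ be the probability that a Brownian bridge in $\RR^n$ from $x$
at time $0$ to $y$ at time $1$ stays in $\mathfrak{A}_L$. Then
\[
p\prod_{i=1}^n\varphi(y_i-x_i)=\sum_{\sigma\in\mathfrak{S}_n}\sgn(\sigma)
\sum_{\substack{\nu\in\ZZ^n\\ \nu_1+\cdots+\nu_n=0}}\
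\prod_{i=1}^n\varphi(y_{\sigma(i)}+\nu_iL-x_i).
\]
\end{lemma}

For $L>0$ and $|\eta|=1$, consider the kernel
\[
K_{L,\eta}(x,y)=\sum_{\nu\in\ZZ}\eta^\nu\varphi(y-x+\nu L).
\]
We write $[\eta]f$ for the coefficient of $\eta^1$ in the Fourier series of a function $f$ on the
unit circle. Set
\[
\theta_n(L)=\frac{(-1)^{n-1}}{n!}\,[\eta]\int_{[0,L]^n}
\det\big[K_{L,\eta}(x_i,x_j)\big]_{i,j=1}^n\,dx .
\]

\begin{proposition}\label{prop:trace}
For all $n\ge1$ we have $\theta_n(L)\ge0$ and
\[
\frac{t_n(h)}n=\int_0^\infty e^{hL}\theta_n(L)\,\frac{dL}L .
\]
\end{proposition}

\begin{proof}
Put $x_1=0$, $x_{i+1}=x_i+\omega_i(1)$, and $L=x_{n+1}$. The product of the indicators in
$t_n(h)$ equals $1$ exactly when the path $(x_i+\omega_i(t))_{i=1}^n$ stays in $\mathfrak{A}_L$.
Given $x_2,\ldots,x_n$ and $L$, this path is a Brownian bridge from $x=(x_1,\ldots,x_n)$ to
$y=(x_2,\ldots,x_n,x_1+L)$. The joint density of $x_2,\ldots,x_n,L$ is
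$\prod_i\varphi(y_i-x_i)$.

Apply Lemma~\ref{lem:alcove}. The point $y$ is obtained from $x$ by an $n$-cycle, which has sign
$(-1)^{n-1}$, and by adding $L$ to one coordinate. So the right side of the lemma is
\[
(-1)^{n-1}\sum_{\sigma\in\mathfrak{S}_n}\sgn(\sigma)\sum_{\nu_1+\cdots+\nu_n=1}\
\prod_{i=1}^n\varphi(x_{\sigma(i)}+\nu_iL-x_i)
=(-1)^{n-1}[\eta]\det\big[K_{L,\eta}(x_i,x_j)\big].
\]
In particular, this quantity is nonnegative. We obtain $t_n(h)$ by multiplying it by $e^{hL}$ and
integrating over $0=x_1<x_2<\cdots<x_n<L$ and over $L>0$.

The determinant is symmetric in the $x_i$ and is invariant under a common translation. It is also
$L$-periodic in each $x_i$, since adding $L$ to $x_i$ multiplies one row by $\eta$ and one column
by $\eta^{-1}$. Hence its integral over $0=x_1<\cdots<x_n<L$ is $1/((n-1)!\,L)$ times its integral
over $[0,L]^n$. The result follows.
\end{proof}

\subsection{A product formula}
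Let $\Theta(L,w)=\sum_{n\ge1}\theta_n(L)w^n$. By Fredholm's series for the determinant of an
integral operator on $[0,L]$, this is an entire function of $w$, and
\begin{equation}\label{eq:Theta}
\Theta(L,w)=-[\eta]\det(1-wK_{L,\eta}).
\end{equation}

\begin{proposition}\label{prop:product}
For $w\ne0$, in the notation of \eqref{eq:roots},
\[
\det(1-wK_{L,\eta})=e^{-L\lambda(w)}\prod_{m\in\ZZ}
\big(1-\eta e^{-Ls_m(w)}\big)\big(1-\eta^{-1}e^{-Ls_m(w)}\big).
\]
\end{proposition}

\begin{proof}
First let $w=e^{-u}$ with $\re u>0$. The $j$-th iterate of $K_{L,\eta}$ on $[0,L]$ has kernel
$\sum_\nu\eta^\nu\varphi_j(y-x+\nu L)$. Therefore
\[
\det(1-wK_{L,\eta})=\exp\bigg(-\sum_{\nu\in\ZZ}\eta^\nu
\sum_{j\ge1}e^{-uj}\,\frac Lj\,\varphi_j(\nu L)\bigg),
\]
and the double sum converges absolutely. The inner sum for $\nu=0$ is $L\lambda(w)$.

For $b>0$, the function $t\mapsto(b/t)\varphi_t(b)$ is the density of the time at which Brownian
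motion first hits $b$. Its Laplace transform at $z$ is $e^{-b\sqrt{2z}}$ for $\re z>0$. After
multiplication by $e^{-ut}$ and extension by zero to $t\le0$, it is a Schwartz function. Poisson
summation gives
\[
\sum_{j\ge1}e^{-uj}\,\frac bj\,\varphi_j(b)=\sum_{m\in\ZZ}e^{-bs_m(w)} .
\]
Taking $b=|\nu|L$, we see that the terms with $\nu\ne0$ contribute
\[
-\sum_{m\in\ZZ}\sum_{\nu\ge1}\frac{\eta^\nu+\eta^{-\nu}}{\nu}\,e^{-\nu Ls_m(w)}
\]
to the exponent. Summing over $\nu$ proves the formula for $0<|w|<1$.

Since $\re s_m(w)\sim\sqrt{2\pi|m|}$ as $|m|\to\infty$, the product converges locally uniformly in
$u$. It does not depend on the labeling of the roots. So both sides are holomorphic on the
connected set $\CC\setminus(\{0\}\cup[1,\infty))$, and they agree there. The formula on the cut
follows by continuity.
\end{proof}

Call a pair $(I,J)$ of finite subsets of $\ZZ$ \emph{admissible} if $|I|=|J|+1$, and put
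\[
E_{I,J}(w)=\lambda(w)+\sum_{m\in I}s_m(w)+\sum_{m\in J}s_m(w).
\]
Expand the product in Proposition~\ref{prop:product}. The terms of degree one in $\eta$ are
indexed by admissible pairs, and all have sign $(-1)^{|I|+|J|}=-1$. By \eqref{eq:Theta},
\begin{equation}\label{eq:expansion}
\Theta(L,w)=\sum_{(I,J)\text{ admissible}}e^{-LE_{I,J}(w)}.
\end{equation}
This sum converges absolutely for every $L>0$, because
$\prod_m(1+e^{-L\re s_m(w)})<\infty$.

\subsection{The eigenvalues}
We use the regularized determinant $\det_2(1-A)$ of a Hilbert--Schmidt operator $A$
\cite[Chapter 9]{Simon}. It is analytic in $A$, and it vanishes exactly when $1$ is an eigenvalue
of $A$. It equals $\exp(-\sum_{n\ge2}\tr A^n/n)$ when $\|A\|_2<1$.

\spectrumthm

\begin{proof}
Fix $w$, and consider the entire function
\[
D(h)=e^{-wt_1(h)}\,{\det}_2(1-w\T_h).
\]
It vanishes exactly when $1/w$ is an eigenvalue of $\T_h$. By \eqref{eq:HS} we can choose a real
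$h_0$ with $|w|\,\|\T_{h_0}\|_2<1$. Proposition~\ref{prop:trace} and the nonnegativity of the
$\theta_n$ give
\[
\int_0^\infty e^{h_0L}\,|\Theta(L,w)|\,\frac{dL}L\le\sum_{n\ge1}\frac{|w|^nt_n(h_0)}n<\infty .
\]
For $\re h<h_0$ we have $\|\T_h\|_2\le\|\T_{h_0}\|_2$, so
\[
D(h)=\exp\bigg(-\sum_{n\ge1}\frac{w^nt_n(h)}n\bigg)
=\exp\bigg(-\int_0^\infty e^{hL}\,\Theta(L,w)\,\frac{dL}L\bigg).
\]
Differentiating in this half-plane gives
\begin{equation}\label{eq:logder}
\frac{D'(h)}{D(h)}=-\int_0^\infty e^{hL}\,\Theta(L,w)\,dL .
\end{equation}

We now continue the right side. The integral over $(0,1)$ is entire in $h$. Fix a real $R$. Since
\eqref{eq:expansion} converges absolutely at $L=1$, only finitely many admissible pairs have
$\re E_{I,J}(w)\le R$. The remaining terms add up to $O(e^{-RL})$ for $L\ge1$. So the right side
of \eqref{eq:logder} continues to $\re h<R$ as
\[
\sum_{\re E_{I,J}(w)\le R}\frac{e^{h-E_{I,J}(w)}}{h-E_{I,J}(w)}
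\]
plus a holomorphic function. Each summand has residue $1$, so no poles cancel. Since $R$ is
arbitrary, the zeros of $D$ are exactly the numbers $E_{I,J}(w)$.
\end{proof}

The spectral theory of compact operators turns this into an asymptotic expansion of
\eqref{eq:Fn} to all exponential orders.

\begin{corollary}
Let $h\in\RR$ and $\varepsilon>0$. There are polynomials $p_\mu$ such that
\[
F_n(h)=\sum_\mu p_\mu(n)\mu^n+O(\varepsilon^n).
\]
The sum is over the finitely many $\mu$ with $|\mu|\ge\varepsilon$ for which
$E_{I,J}(e^{-h^2/2}/\mu)=h$ holds for some admissible pair $(I,J)$.
\end{corollary}

\section{Shepp's constant}\label{sec:shepp}

We first record the properties of the function $H$ of \eqref{eq:defH}.

\begin{lemma}\label{lem:H}
The function $H$ is holomorphic in the strip $|\im u|<2\pi$ and satisfies $H'>0$ on $\RR$.
Equations \eqref{eq:Hpolylog} and \eqref{eq:Hzeta} hold. Moreover,
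$H(u)\sim-(2|u|)^{3/2}/(3\pi)$ as $u\to-\infty$.
\end{lemma}

\begin{proof}
Let $b(x)=x/(1-e^{-x})$. This function is positive on $\RR$, and it is holomorphic and nonzero for
$|\im x|<2\pi$. The integrand of \eqref{eq:defH} is $\log b(u+\xi^2/2)-\log(\xi^2/2)$. It is
$O(\xi^{-2})$ for large $\xi$, locally uniformly in $u$. So $H$ is holomorphic in the strip, and
\[
H'(u)=\frac1\pi\int_0^\infty f\big(u+\xi^2/2\big)\,d\xi,\qquad
f(x)=\frac1x-\frac1{e^x-1}.
\]
Since $0<f<1$ on $\RR$, we have $H'>0$.

For $u>0$ we have $\int_0^\infty\log(1+2u/\xi^2)\,d\xi=\pi\sqrt{2u}$. Expanding
$-\log(1-e^{-u-\xi^2/2})$ as a series and integrating termwise gives \eqref{eq:Hpolylog}. The
classical expansion \cite[Section 25.12]{DLMF}
\[
\Li_{3/2}(e^{-u})=-2\sqrt{\pi u}+\sum_{j\ge0}\zeta\big(\tfrac32-j\big)\frac{(-u)^j}{j!}
\qquad(0<u<2\pi)
\]
then gives \eqref{eq:Hzeta} on $(0,2\pi)$, and hence on the whole disk.

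Finally, $H'(-v)=\frac{\sqrt{2v}}\pi\int_0^\infty f(v(y^2-1))\,dy$ for $v>0$. As $v\to\infty$ the
integrand tends to $1$ for $y<1$ and to $0$ for $y>1$. For $v\ge1$ it is at most $1$, and it is at
most $1/(y^2-1)$ when $y>1$. Thus $H'(-v)\sim\sqrt{2v}/\pi$, and we integrate.
\end{proof}

\sheppthm

\begin{proof}
The first assertion follows from Lemma~\ref{lem:H}. By Proposition~\ref{prop:perron}(c), it
remains to show that
\begin{equation}\label{eq:rH}
r(H(u))=e^u\qquad\text{for all }u\in\RR .
\end{equation}
Both sides are real-analytic in $u$, so we may assume that $u>0$. Let $w=e^{-u}$. Then
$\re s_m(w)\ge s_0(w)=\sqrt{2u}$ for all $m$. By \eqref{eq:Hpolylog},
\[
\re E_{I,J}(w)\ge E_{\{0\},\emptyset}(w)=H(u)
\]
for every admissible pair $(I,J)$.

By Theorem~\ref{thm:spectrum}, $e^u$ is an eigenvalue of $\T_{H(u)}$, so $r(H(u))\ge e^u$. The
function $r$ is continuous, and it tends to $0$ at $-\infty$ by \eqref{eq:HS}. Hence $r(h)=e^u$
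for some real $h\le H(u)$. Then $e^u$ is an eigenvalue of $\T_h$, so Theorem~\ref{thm:spectrum}
gives $h=E_{I,J}(w)$ for some admissible pair. It follows that $h\ge H(u)$. Thus $h=H(u)$, which
proves \eqref{eq:rH}.
\end{proof}

\begin{example}
Equations \eqref{eq:Hzeta} and \eqref{eq:Hpolylog} give the following values.
\[
\begin{array}{c|ccc}
h&0&1&2\\ \hline
\Lambda(h)&1.5972&0.5720&0.1279
\end{array}
\]
\end{example}

The first estimate below agrees with the theorem of Pickands \cite{Pickands} on high excursions.

\begin{corollary}\label{cor:tails}
We have $\Lambda(h)\sim h\varphi(h)$ as $h\to+\infty$, and
\[
\Lambda(h)=\frac{h^2}2+\Big(\frac12+o(1)\Big)\big(3\pi|h|\big)^{2/3}
\qquad\text{as }h\to-\infty .
\]
\end{corollary}

\begin{proof}
For large $h$ write $H^{-1}(h)=s^2/2$ with $s>0$. By \eqref{eq:Hpolylog}, $h-s\sim\varphi(s)$. So
$\Lambda(h)=(h-s)(h+s)/2\sim h\varphi(s)$. This tends to $0$, and hence
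$\varphi(s)/\varphi(h)=e^{\Lambda(h)}\to1$. The second estimate follows from the last assertion of
Lemma~\ref{lem:H}.
\end{proof}

\section{The leading coefficient}\label{sec:coefficient}

In this section we fix $u>0$ and write $w=e^{-u}$ and $s=\sqrt{2u}$. Let $K_L$ be the operator on
$[0,L]$ with kernel $\varphi(y-x)$, let $K_L^j(x,y)$ be the kernel of its $j$-th power, and set
\[
R(L)=\sum_{j\ge1}w^{j-1}K_L^j(0,L).
\]
We begin by summing Shepp's determinants \cite{Shepp} over all lengths.

\begin{lemma}\label{lem:minor}
For real $h$,
\[
\sum_{n\ge0}w^n\langle g_h,\T_h^ng_h\rangle=\int_0^\infty e^{hL}\det(1-wK_L)\,R(L)\,dL .
\]
\end{lemma}

\begin{proof}
Write $\langle g_h,\T_h^ng_h\rangle$ as an integral over paths $\omega_0,\ldots,\omega_n$. Put
$y_0=0$, $y_{i+1}=y_i+\omega_i(1)$, and $L=y_{n+1}$. The constraints say that
$0<y_1<\cdots<y_n<L$ and that the bridges $y_i+\omega_i$ do not meet. By the Karlin--McGregor
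formula \cite{KM}, $\langle g_h,\T_h^ng_h\rangle=\int_0^\infty e^{hL}q_n(L)\,dL$, where
\[
q_n(L)=\int_{0<y_1<\cdots<y_n<L}\det\big[\varphi(y_{j+1}-y_i)\big]_{i,j=0}^n\,dy\ \ge0 .
\]
Move the last column to the front, at the cost of a sign $(-1)^n$. The rows are now indexed by
$0,y_1,\ldots,y_n$ and the columns by $L,y_1,\ldots,y_n$. The determinant is symmetric in
$y_1,\ldots,y_n$, so the integral is $1/n!$ times the integral over $[0,L]^n$. Thus
$\sum_nw^nq_n(L)$ is Fredholm's series for the first minor of $K_L$ at $(0,L)$. That minor is the
product of the determinant $\det(1-wK_L)$ and the resolvent kernel $R(L)$.
\end{proof}

The next lemma is a case of Kac's continuous Szeg\H{o} theorem \cite{Kac}. We recall his argument.

\begin{lemma}\label{lem:kac}
As $L\to\infty$, the function $\Delta(L)=e^{L\lambda(w)}\det(1-wK_L)$ increases to
\[
\Delta_\infty=\exp\bigg(\frac1{2\pi}\sum_{i,j\ge1}\frac{w^{i+j}}{(i+j)\sqrt{ij}}\bigg).
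\]
\end{lemma}

\begin{proof}
Let $Z_0,\ldots,Z_n$ be a standard Gaussian random walk conditioned on $Z_0=Z_n=0$, and let
$V_n=\max_iZ_i-\min_iZ_i$. Then $\tr K_L^n=\varphi_n(0)\,\EE(L-V_n)_+$. Therefore
\[
\log\Delta(L)=\sum_{n\ge1}\frac{w^n}n\,\varphi_n(0)\,\EE\min(L,V_n).
\]
The increments of the walk are exchangeable, so the identity
$\EE\max_iZ_i=\sum_{i=1}^n\EE(Z_i)_+/i$ of \cite{Kac,Spitzer} applies. Since $Z_i$ has variance
$i(n-i)/n$, we get
\[
\varphi_n(0)\,\EE V_n=\frac1{\pi n}\sum_{i=1}^{n-1}\sqrt{\frac{n-i}i}
=\frac1{2\pi}\sum_{i=1}^{n-1}\frac1{\sqrt{i(n-i)}},
\]
where the second equality pairs $i$ with $n-i$. Monotone convergence finishes the proof.
\end{proof}

For $\sigma>0$, let $\PP_\sigma$ be the law of a random walk $(Z_i)$ that starts at $0$ and has
Gaussian steps of mean $\sigma$ and variance $1$. By Sparre Andersen's formula
\cite[Section XII.7]{Feller},
\begin{equation}\label{eq:beta}
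\beta(\sigma):=\PP_\sigma(Z_i>0\text{ for all }i\ge1)
=\exp\bigg(-\sum_{j\ge1}\frac{\Phi(-\sigma\sqrt j)}j\bigg).
\end{equation}

\begin{lemma}\label{lem:resolvent}
We have
\[
\lim_{\varepsilon\downarrow0}\ \varepsilon\int_0^\infty e^{(s-\varepsilon)L}R(L)\,dL
=\frac{\beta(s)^2}{ws}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal{E}_j$ be the event that $Z_i>0$ for $1\le i\le j$ and that $Z_j-Z_i>0$ for
$0\le i<j$. Put $\rho=e^{-\varepsilon s+\varepsilon^2/2}$. Since
$we^{(s-\varepsilon)x}\varphi(x)=\rho\,\varphi(x-s+\varepsilon)$, for $0<\varepsilon<s$ we have
\[
w\int_0^\infty e^{(s-\varepsilon)L}R(L)\,dL=\sum_{j\ge1}\rho^j\,\PP_{s-\varepsilon}(\mathcal{E}_j).
\]

We claim that $\PP_\sigma(\mathcal{E}_j)\to\beta(\sigma)^2$ as $j\to\infty$. Impose the first
family of inequalities only for $i\le j/2$, and the second only for $i\ge j/2$. This gives two
independent events, and the probability of each tends to $\beta(\sigma)$. The probability that an
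omitted inequality fails is at most $2\sum_{i>j/2}\Phi(-\sigma\sqrt i)$, which tends to $0$. This
proves the claim.

The event $\mathcal{E}_j$ is increasing in every step, so $\PP_\sigma(\mathcal{E}_j)$ is increasing
in $\sigma$. Also $\varepsilon/(1-\rho)\to1/s$. Hence, for any $\sigma\in(0,s)$, the lower and
upper limits of $\varepsilon\sum_j\rho^j\PP_{s-\varepsilon}(\mathcal{E}_j)$ lie between
$\beta(\sigma)^2/s$ and $\beta(s)^2/s$. Now let $\sigma\uparrow s$ and use the continuity of
$\beta$.
\end{proof}

\coefficientthm

\begin{proof}
We have $e^{-h^2/2}=e^{-u}e^{-\Lambda(h)}$. By Proposition~\ref{prop:perron}(c), it suffices to
prove that $e^{-u}a(H(u))=C(u)$. By \eqref{eq:Hpolylog}, $H'(x)^2=1/(2x)+O(e^{-x})$ as
$x\to\infty$. So the limit defining $C$ exists, and $C$ is real-analytic. As $a$ is also
real-analytic, we may assume that $u>0$.

Apply Lemma~\ref{lem:minor} at the level $H(u)-\varepsilon=\lambda(w)+s-\varepsilon$, and let
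$\varepsilon\downarrow0$. By Proposition~\ref{prop:perron} and \eqref{eq:rH}, the left side is
\[
\frac{a(H(u)-\varepsilon)}{1-w\,r(H(u)-\varepsilon)}+O(1)\sim\frac{a(H(u))\,H'(u)}\varepsilon .
\]
The right side is $\int_0^\infty\Delta(L)e^{(s-\varepsilon)L}R(L)\,dL$. Here $R\ge0$, and any
bounded range of $L$ contributes $O(1)$. By Lemmas~\ref{lem:kac} and~\ref{lem:resolvent}, the right
side is asymptotic to $\Delta_\infty\beta(s)^2/(ws\varepsilon)$. Therefore
\[
e^{-u}a(H(u))=\frac{G(u)}{H'(u)},\qquad\text{where }G(u)=\frac{\Delta_\infty\,\beta(s)^2}s .
\]

It remains to identify $G$. Let $\ell=\Li_{1/2}(w)/\sqrt{2\pi}$, so that $H'(u)=1/s-\ell$.
Differentiating the series in Lemma~\ref{lem:kac} and in \eqref{eq:beta} gives
\[
\frac d{du}\log\Delta_\infty=-\ell^2,\qquad
\frac d{du}\log\beta(s)=\frac\ell s,\qquad
\frac d{du}\log s=\frac1{s^2}.
\]
Hence $(\log G)'=-(1/s-\ell)^2=-(H')^2$, and so $G(u)=G(v)\exp\int_u^vH'(x)^2\,dx$ for all $v>u$.
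Both $\Delta_\infty$ and $\beta(s)$ tend to $1$ as $u\to\infty$. Thus $G(v)\sim1/\sqrt{2v}$, and
$G(u)/H'(u)=C(u)$.
\end{proof}

\begin{example}
At $h=0$ we find $C\approx2.187$. For $T=1$ the main term of Theorem~\ref{thm:coefficient} is then
about $0.0896$. Slepian's exact value is $F_1(0)=\frac14-\frac1{2\pi}\approx0.0908$.
\end{example}

\section{Moving sums and consecutive coordinate polytopes}\label{sec:polytopes}

\subsection{Moving sums of a general distribution}
The next theorem transfers Shepp's constant to discrete sequences. Its proof is a block argument
of the kind used for persistence exponents in \cite{DM}.

\begin{theorem}\label{thm:moving}
Let $X_1,X_2,\ldots$ be independent and identically distributed with mean $0$ and variance $1$,
and let $h:[0,1]\to\RR$ be continuous. For each $k$, take positive integers $N,k_0,\ldots,k_N$ and
real numbers $c_0,\ldots,c_N$. Suppose that, as $k\to\infty$,
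\[
N/k\to\infty,\qquad\max_i|k_i/k-1|\to0,\qquad\max_i\big|c_i/\sqrt k-h(i/N)\big|\to0 .
\]
Then
\[
\frac kN\log\PP\big(X_{i+1}+\cdots+X_{i+k_i}\le c_i\text{ for }0\le i\le N\big)
\longrightarrow-\int_0^1\Lambda(h(x))\,dx .
\]
\end{theorem}

\begin{proof}
Denote the probability by $P_k$ and fix an integer $n\ge1$. For $0\le b\le N-nk$, let $B_b$ be the
event that the inequalities hold for $b\le i\le b+nk$. We claim that
\begin{equation}\label{eq:block}
\log\PP(B_b)=\log F_n(h(b/N))+o(1)\qquad\text{uniformly in }b .
\end{equation}
It is enough to check this along sequences for which $b/N$ has a limit $x$. By Donsker's theorem,
the maximum of $(X_{i+1}+\cdots+X_{i+k_i}-c_i)/\sqrt k$ over $b\le i\le b+nk$ converges in law to
$\max_{0\le t\le n}(W(t+1)-W(t))-h(x)$. By \eqref{eq:Fn}, the function $F_n$ is continuous and
positive. This proves \eqref{eq:block}.

Cover $\{0,\ldots,N\}$ by blocks that start at the multiples of $nk$, together with one final
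block. Each event $B_b$ is decreasing in every $X_i$. By Harris's inequality \cite{Harris}, $P_k$
is at least the product of the probabilities of these events. On the other hand, once all
$k_i\le2k$, the events $B_b$ with $b$ a multiple of $(n+2)k$ depend on disjoint sets of variables.
So $P_k$ is at most the product of their probabilities. By \eqref{eq:block} the logarithms of
these products are Riemann sums, and we obtain
\[
\int_0^1\frac{\log F_n(h(x))}n\,dx\le\liminf_{k\to\infty}\frac kN\log P_k
\le\limsup_{k\to\infty}\frac kN\log P_k\le\int_0^1\frac{\log F_n(h(x))}{n+2}\,dx .
\]
Now let $n\to\infty$. The integrands converge to $-\Lambda(h(x))$. They are uniformly bounded
because $F_n$ is increasing and $h$ is bounded.
\end{proof}

\subsection{Cyclic orders counted by winding number}
We recall the transfer map of \cite[Section 4]{AJR}. It sends $\zz\in[0,1)^d$ to the points
$y_i=z_1+\cdots+z_i\bmod1$ of the circle $\RR/\ZZ$, with $y_0=0$. It preserves Lebesgue measure.
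Outside a null set, the points $y_0,\ldots,y_d$ define a total cyclic order
$\gamma\in\mathcal{Z}_d$. Each cyclic order arises from a set of measure $1/d!$, and
$\zz\in\B_S$ if and only if $\gamma\in\A_S$.

The clockwise walk $y_0\to y_1\to\cdots\to y_d$ has length $|\zz|$, so
$\wind(\gamma)=\lfloor|\zz|\rfloor$. It follows that
\begin{equation}\label{eq:wind}
\frac1{d!}\sum_{\gamma\in\A_S}q^{\wind(\gamma)}=\int_{\B_S}q^{\lfloor|\zz|\rfloor}\,d\zz .
\end{equation}

\polytopethm

\begin{proof}
Let $z_i=(1+X_i)/k$, where the $1+X_i$ are independent exponential variables of mean $1$. The
left side of (a) is the probability that $\zz\in\B_S$. The inequality
$z_{i+1}+\cdots+z_{i+k_i}\le1$ is equivalent to
\[
X_{i+1}+\cdots+X_{i+k_i}\le k-k_i=h(i/N)\sqrt k+o(\sqrt k).
\]
Since $d/N\to1$, part (a) follows from Theorem~\ref{thm:moving}.

For (b), note that $e^{-k|\zz|}\le q^{\lfloor|\zz|\rfloor}\le e^ke^{-k|\zz|}$ and that
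$k=o(d/k)$. So \eqref{eq:wind} and (a) give
\[
\frac{k^d}{d!}\sum_{\gamma\in\A_S}q^{\wind(\gamma)}=e^{-(c+o(1))d/k}.
\]
Equation \eqref{eq:wind} also applies to the collection of singletons, for which the polytope is
the unit cube and the set of cyclic orders is $\mathcal{Z}_d$. It gives
\[
\frac{k^d}{d!}\sum_{\gamma\in\mathcal{Z}_d}q^{\wind(\gamma)}=e^{O(k)}(1-e^{-k})^d=e^{o(d/k)}.
\]
Dividing the two estimates proves (b).
\end{proof}

\section{Open questions and further work}\label{sec:further}

\subsection{Other weights}
Theorem~\ref{thm:polytopes} treats the weight $q=e^{-k}$. The unweighted count $q=1$ corresponds
formally to a level $h$ of order $-\sqrt k$, which is outside the range of
Theorem~\ref{thm:moving}. The exponent $2/3$ in Corollary~\ref{cor:tails} suggests what to expect
there, but we have not proved it.

\begin{question}
Is there a version of Theorem~\ref{thm:polytopes} that is uniform for $e^{-k}\le q\le1$ and
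applies to every collection of long intervals of slowly varying length?
\end{question}

\subsection{An exact series}
Theorem~\ref{thm:spectrum} gives all the exponential rates in the asymptotic expansion of
$F_n(h)$. Theorem~\ref{thm:coefficient} gives only the first coefficient.

\begin{question}
Are the other coefficients given by the analytic continuations of $C(u)$, and does the resulting
series converge to $F_T(h)$ for large $T$?
\end{question}

\subsection{Two barriers}
Our method needs the constraint on $W(t+1)-W(t)$ to be one-sided, so that it becomes a
noncollision condition.

\begin{question}
What is the decay rate of the probability that $|W(t+1)-W(t)|<h$ for all $0\le t\le T$?
\end{question}

\end{document}
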